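\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{{\mathbf P}}
\newcommand\m{{\mathfrak m}}
\newcommand\sB{{\mathcal B}}
\newcommand\sC{{\mathcal C}}
\newcommand\sD{{\mathcal D}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sK{{\mathcal K}}
\newcommand\sL{{\mathcal L}}
\newcommand\sO{{\mathcal O}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sT{{\mathcal T}}
\newcommand\sZ{{\mathcal Z}}
\newcommand\sHom{{\mathcal H}om}

\title{A short proof of splitting for rank two bundles on $\PP^n$\\ with isolated cohomology}
\author{Claude}
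\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Malaspina and Rao that, for $k>1$ and $n\geq 4k$, no indecomposable rank two bundle on $\PP^n$ has its intermediate cohomology confined to $H^1_*, H^k_*, H^{n-k}_*, H^{n-1}_*$. The proof shows more: over any field, if $k\geq 1$ and $n\geq 4k$, a rank two bundle $\sE$ on $\PP^n$ with $H^i_*(\sE)=0$ for $k<i<n-k$ is split.
\end{abstract}

\section*{Introduction}

Hartshorne \cite{Ha} conjectured that every rank two bundle $\sE$ on $\PP^n$, $n\geq 7$, is split, that is, a sum of line bundles. Several partial results deduce splitting from the vanishing of some of the intermediate cohomology modules $H^i_*(\sE)=\bigoplus_\nu H^i(\PP^n,\sE(\nu))$, $0<i<n$. Horrocks' criterion \cite{Ho} asks for all of them to vanish. By the Syzygy Theorem of Evans and Griffith \cite{EG}, the vanishing of $H^1_*(\sE)$ suffices. Mohan Kumar, Peterson and Rao \cite{MPR} showed that, for $n\geq4$, vanishing in the range $1<i<n-1$ also suffices.

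Malaspina and Rao \cite{MR} allowed one non-zero pair $H^k_*(\sE)$, $H^{n-k}_*(\sE)$ in this last range, and proved that no such bundle exists when $n\geq 4k$. They write the middle term of a three-term monad for $\sE$, up to line bundle summands, as an extension of two syzygy bundles, and compute the cohomology of various exterior and symmetric squares. Their proof draws on the three results above and on the rigidity of Tor. It treats $k=2$ separately, and divides into cases according to the parity of $k$ and to whether $H^k_*(\sE)$ is cyclic.

In this paper, we give a proof which uses none of these results and needs no division into cases. It works in every characteristic, and assumes only that $H^i_*(\sE)=0$ for $k<i<n-k$. This assumption makes $\sE$ the cohomology of a minimal complex $\sC$ of sums of line bundles in degrees $-k,\dots,k$. Let $\tau$ exchange the two factors of $\sC\otimes\sC$. Since $\sE$ has rank two and $n\geq 4k$, the map $1-\tau$ is homotopic to a map which factors through the line bundle $\wedge^2\sE$. For a minimal complex, this is possible only if $\sC$ has a single term.

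The tools in Section 1 are known, and we prove them in the form we need. Free monads go back to Horrocks \cite{Ho}. For their construction and their functoriality up to homotopy, see Eisenbud, Fl{\o}ystad and Schreyer \cite[\S 8]{EFS}, and compare \cite[\S 3]{Ku}. The idea of exploiting low rank through exterior powers of a monad comes from \cite{MPR} and \cite{MR}. The map $1-\tau$ is the one used to define Buchsbaum and Eisenbud's symmetric square of a complex \cite{BE}. Frankild, Sather-Wagstaff and Taylor \cite{FST}, following Avramov, Buchweitz and \c{S}ega, use that square to show that certain free complexes reduce to one term, and our last step is akin to their count of ranks. Our contribution is the homotopy argument of Section 2.

\section{Free monads for vector bundles on $\PP^n$}

Let $S=K[X_0,\dots,X_n]$, where $K$ is any field, and let $\m=(X_0,\dots,X_n)$. A \emph{free} bundle on $\PP^n$ is a finite direct sum of line bundles $\sO(\nu)$. It has no intermediate cohomology. A map of free bundles is given by a matrix of forms, and is called \emph{minimal} if all the entries lie in $\m$.

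\begin{definition}
Let $a,b\geq 0$. A \emph{free monad in degrees $[-a,b]$} for a vector bundle $\sE$ is a complex of free bundles
$$\sC:\qquad 0\to \sC^{-a}\to\dots\to\sC^0\to\dots\to\sC^{b}\to 0$$
whose cohomology sheaf is $\sE$ in degree $0$, and zero in all other degrees. It is \emph{minimal} if its differentials are minimal.
\end{definition}

A free bundle is a free monad for itself, in degrees $[0,0]$.

Over an affine open set, a free monad is a bounded complex of projective modules with projective cohomology. Hence it is the direct sum of its cohomology and a contractible complex. It follows that if $\sC$ and $\sD$ are free monads for $\sE$ and $\sG$, then the total complexes $\sC\otimes\sD$ and $\sHom(\sC,\sD)$ are free monads for $\sE\otimes\sG$ and $\sHom(\sE,\sG)$. The identifications are the natural ones. In the first, $[x]\otimes[y]$ corresponds to $[x\otimes y]$, for local cycles $x,y$ of degree $0$. In the second, a local cycle of degree $0$ is a chain map, and its class is the map that it induces on cohomology.

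\begin{lemma}\label{lift}
Let $\sC$ and $\sD$ be free monads for $\sE$ and $\sG$, with $\sC^i=0$ for $i>b$ and $\sD^i=0$ for $i<-a$.
\begin{enumerate}
\item[(1)] If $a+b<n$, every map $\sE\to\sG$ is induced by a chain map $\sC\to\sD$.
\item[(2)] If $a+b\leq n$, every chain map $\sC\to\sD$ which induces the zero map $\sE\to\sG$ is homotopic to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sK=\sHom(\sC,\sD)$, so that $\sK^j=0$ for $j<-(a+b)$. Let $\sB^j\subseteq\sZ^j\subseteq\sK^j$ be the sheaves of boundaries and cycles. Since $\sK$ is exact in negative degrees, for each $j\leq 0$ there is an exact sequence
\begin{equation}\label{bdry}
0\to\sB^{j-1}\to\sK^{j-1}\to\sB^j\to0 .
\end{equation}
The middle terms have no intermediate cohomology, so for $j\leq0$ we get injections
$$H^1(\sB^j)\hookrightarrow H^2(\sB^{j-1})\hookrightarrow\dots\hookrightarrow H^n(\sB^{j-n+1}).$$
As $\sB^{j-n+1}$ is the image of $\sK^{j-n}$, it follows that $H^1(\sB^j)=0$ when $a+b<n-j$.

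In (1), this gives $H^1(\sB^0)=0$. So every global section of $\sZ^0/\sB^0=\sHom(\sE,\sG)$ lifts to a global section of $\sZ^0$, which is a chain map.

In (2), it gives $H^1(\sB^{-1})=0$. The given chain map is a global section of $\sB^0$. By (\ref{bdry}) it lifts to a global section of $\sK^{-1}$, which is the required homotopy.
\end{proof}

\begin{proposition}\label{monad}
Let $a,b\geq0$ with $a+b<n$, and let $\sE$ be a vector bundle on $\PP^n$ with $H^i_*(\sE)=0$ for $b<i<n-a$. Then $\sE$ has a minimal free monad in degrees $[-a,b]$.
\end{proposition}

\begin{proof}
We first construct a free monad, by induction on $b$. Let $b=0$. The finitely generated $S$-module $M=H^0_*(\sE)$ has local cohomology $H^0_\m(M)=H^1_\m(M)=0$, and $H^{i+1}_\m(M)=H^i_*(\sE)$ for $i>0$. Hence $\operatorname{depth}M\geq n-a+1$ (see \cite[Appendix 4]{Ei}). By the Auslander--Buchsbaum formula $\operatorname{pd}M=n+1-\operatorname{depth}M$, the module $M$ has a graded free resolution of length at most $a$. Its sheafification is the monad we want.

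Let $b>0$. Writing $\sE^\vee$ as a quotient of a free bundle and dualizing, we get an exact sequence of vector bundles
$$0\to\sE\to\sF\to\sQ\to0$$
with $\sF$ free. For $b-1<i<n-(a+1)$, the module $H^i_*(\sQ)$ injects into $H^{i+1}_*(\sE)=0$. By induction, $\sQ$ has a free monad $\sD$ in degrees $[-a-1,b-1]$. Since $a+1<n$, Lemma \ref{lift}(1) lifts $\sF\to\sQ$ to a chain map $\sF\to\sD$. Its mapping cone
$$\dots\to\sD^{-2}\to\sD^{-1}\oplus\sF\to\sD^0\to\sD^1\to\cdots,$$
indexed so that $\sD^{-1}\oplus\sF$ is in degree $0$, lies in degrees $[-a,b]$. Its cohomology consists of the kernel of $\sF\to\sQ$ in degree $0$, and the cokernel, which is zero, in degree $1$. So it is a free monad for $\sE$.

Finally, suppose that a differential $d$ of a free monad has a non-zero constant entry, in the column of a line bundle summand $\sL$. Dividing by the exact subcomplex $0\to\sL\to d\sL\to0$ gives a smaller free monad for the same bundle. After finitely many such steps, the monad is minimal.
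\end{proof}

\section{Splitting of rank two bundles when $n\geq 4k$}

We now apply Lemma \ref{lift} to the tensor square of a minimal free monad. The results on isolated cohomology are then special cases.

\begin{theorem}\label{main}
Let $k\geq1$ and $n\geq4k$. If $\sE$ is a rank two bundle on $\PP^n$ with $H^i_*(\sE)=0$ for $k<i<n-k$, then $\sE$ is split.
\end{theorem}

\begin{proof}
By Proposition \ref{monad}, $\sE$ has a minimal free monad $\sC$ in degrees $[-k,k]$. Then $\sT=\sC\otimes\sC$ is a minimal free monad for $\sE\otimes\sE$ in degrees $[-2k,2k]$. The chain map
$$\tau:\sT\to\sT,\qquad \tau(x\otimes y)=(-1)^{pq}\,y\otimes x\quad (x\in\sC^p,\ y\in\sC^q),$$
induces the exchange of factors on $\sE\otimes\sE$. Hence $1-\tau$ induces the composite
$$\sE\otimes\sE\to\wedge^2\sE\to\sE\otimes\sE,\qquad x\otimes y\mapsto x\wedge y\mapsto x\otimes y-y\otimes x.$$
Because $\sE$ has rank two, $\wedge^2\sE$ is a line bundle, and so is its own free monad. Since $2k<n$, Lemma \ref{lift}(1) lifts the two maps above to chain maps
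$$\sT\xrightarrow{\ \pi\ }\wedge^2\sE\xrightarrow{\ \iota\ }\sT .$$
Now $1-\tau-\iota\pi$ induces zero on $\sE\otimes\sE$. Since $2k+2k\leq n$, Lemma \ref{lift}(2) gives a homotopy $h$ with
\begin{equation}\label{htpy}
1-\tau-\iota\pi=dh+hd .
\end{equation}

Let $i\neq0$. The map $\pi$ is zero on $\sT^i$, since its target lies in degree $0$. The right side of (\ref{htpy}) has all its entries in $\m$, since $d$ does. Therefore $1-\tau:\sT^i\to\sT^i$ is minimal. But $\tau$ carries the summand $\sC^0\otimes\sC^i$ of $\sT^i$ to the different summand $\sC^i\otimes\sC^0$. So the block of $1-\tau$ from $\sC^0\otimes\sC^i$ to itself is the identity matrix, and minimality forces $\sC^0\otimes\sC^i=0$.

We have $\sC^0\neq0$, since $\sE$ is a subquotient of it. Hence $\sC^i=0$ for all $i\neq0$, and $\sE=\sC^0$ is split.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.4]{MR}}]
A rank two bundle $\sE$ on $\PP^8$ is split as soon as $H^3_*(\sE)$ and $H^4_*(\sE)$ vanish.
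\end{corollary}

\begin{proof}
Since $\sE^\vee$ is a twist of $\sE$, Serre duality gives $H^5_*(\sE)=0$. Apply Theorem \ref{main} with $k=2$.
\end{proof}

The main theorem of Malaspina and Rao follows in the same way.

\begin{corollary}[{\cite[Theorem 2.6]{MR}}]
Let $k>1$ and $n\geq4k$. Suppose that a rank two bundle $\sE$ on $\PP^n$ has $H^i_*(\sE)=0$ for all $0<i<n$ with $i\notin\{1,k,n-k,n-1\}$. Then $\sE$ is split. In particular, no rank two bundle on $\PP^n$ has $H^1_*,H^k_*,H^{n-k}_*,H^{n-1}_*$ as its non-zero intermediate cohomology modules.
\end{corollary}

\begin{proof}
None of $1,k,n-k,n-1$ lies strictly between $k$ and $n-k$. So $\sE$ is split by Theorem \ref{main}, and all its intermediate cohomology vanishes.
\end{proof}

\begin{remark}
For $k=1$, Theorem \ref{main} is the rank two case of the theorem of \cite{MPR}. In that case the bound $n\geq4k$ cannot be lowered, because of the null correlation bundle on $\PP^3$. We make no claim that the bound is sharp for $k>1$.
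\end{remark}

\end{document}
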